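\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}
\title{How large is a division ring over its Hopf invariants?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergen, Cohen and Fischman proved that a division ring $D$ acted on by a finite dimensional Hopf algebra $H$ has left and right degree at most $\dim H$ over its invariants $D^H$. Their work leaves open whether the two degrees agree. We show that they do. More generally, for an action of any bialgebra the two degrees are equal as soon as one of them is finite. We then prove a Lagrange theorem for finite dimensional Hopf algebras: the degree is the product of a divisor of $\dim H$ and the dimension of the centraliser of $D^H$ over the centre of $D$. In the last section we show that the second factor is needed even over the complex numbers, where a Hopf algebra of dimension $27$ acts with degree $18$.
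\end{abstract}
\maketitle

\section{Introduction}
A division ring $D$ has two degrees over a division subring $E$, its dimension $[D:E]_l$ as a left and its dimension $[D:E]_r$ as a right vector space. Artin asked whether they coincide. Cohn showed that one can be finite and the other infinite (see \cite{Cohn}), and Schofield that they can be finite and different (see \cite{Schofield}). On the other hand, by the Galois theory of Cartan and Jacobson, neither can happen when $E$ is the fixed ring of a group of automorphisms (see \cite[Chapter VII]{Jacobson}).

This paper settles Artin's problem for invariants of Hopf algebras. Bergen, Cohen and Fischman proved in 1990 that both degrees of $D$ over $D^H$ are at most $\dim H$ (see \cite[Corollary 2.3]{BCF}). Their argument treats each side separately and leaves open whether the two numbers agree. Cohen, Fischman and Montgomery obtained equality in the extreme case: if one degree is $\dim H$, then the extension is Hopf--Galois and the other degree is $\dim H$ as well (see \cite{CFM} and \cite[8.3.7]{Montgomery}). Left-right questions arising from \cite{BCF} were studied by Yanai for pointed Hopf algebras. For algebras that are finite over their centres, Etingof analysed the bimodules attached to a Hopf action in \cite{Etingof}. To our knowledge the general case has remained undecided.

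In Theorem \ref{Main} we prove that for every bialgebra $H$, of finite dimension or not,
$$[D:D^H]_l=[D:D^H]_r$$
whenever one side is finite. The main step is to show that $D\otimes_{D^H}D$ has a basis of elements centralising $D^H$. Thus the extension has depth two in the sense of Kadison and Szlach\'anyi \cite{KS}, and we will see that this property characterises the invariant subrings of finite degree. Theorem \ref{Irreducible} gives the equality of degrees also for the irreducible module algebras considered in \cite{BCF}, which need not be division rings.

Once there is only one degree, one may ask whether it divides $\dim H$. For actions on fields this is known: the degree is the dimension of a coideal subalgebra of the dual Hopf algebra (see \cite{Skryabin04} and \cite{EW}), and Skryabin's freeness theorem \cite{Skryabin07} applies. In Theorem \ref{Lagrange} we construct a substitute for this coideal subalgebra over an arbitrary division ring. It shows that divisibility can fail only by the dimension of the centraliser of $D^H$ over the centre of $D$. In the final section we exhibit actions of small quantum groups for which it does fail.

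Throughout, $k$ is a field and all algebras and bialgebras are defined over $k$. We write $\Delta(h)=\sum h_1\otimes h_2$ for the comultiplication of a bialgebra $H$, $\varepsilon$ for its counit and $S$ for its antipode if it has one. The action of $H$ on a left $H$-module algebra $A$ is written $h\cdot a$, and $A^H=\{a\in A\mid h\cdot a=\varepsilon(h)a \mbox{ for all } h\in H\}$. Every $h\in H$ acts as an $A^H$-bimodule map. The centre of a ring $A$ is denoted by $Z(A)$. For other Hopf-algebraic notions see \cite{Montgomery}.

\section{Centralising elements of the tensor square}

In this section $E\subseteq D$ is any extension of division rings. For an $E$-bimodule $X$ put
$$\cZ(X):=\{x\in X\mid ex=xe \mbox{ for all } e\in E\}.$$
Thus $C:=\cZ(D)$ is the centraliser of $E$ in $D$. It is a division ring whose centre contains $Z(E)$.

\subsection{}\label{Independence}
We begin with a standard observation.

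\begin{lem}
Let $X$ be a $D$-$E$-bimodule. Elements of $\cZ(X)$ that are left independent over $C$ are left independent over $D$. The same holds for right independence in an $E$-$D$-bimodule.
\end{lem}

\begin{proof}
Suppose that $x_1,\dots,x_t\in\cZ(X)$ are left dependent over $D$. Choose a non-trivial relation $\sum a_ix_i=0$ with as few non-zero coefficients as possible, one of them equal to $1$. For $e\in E$ we have
$$0=e\Big(\sum a_ix_i\Big)-\Big(\sum a_ix_i\Big)e=\sum (ea_i-a_ie)x_i .$$
This relation is shorter and hence trivial. So all $a_i$ lie in $C$. The second statement is symmetric.
\end{proof}

Applied to the extension $E\subseteq E$ and the bimodule $D$, the Lemma gives
\begin{equation}\label{Cfinite}
\dim_{Z(E)}C\leq [D:E]_l .
\end{equation}

\subsection{}\label{DepthTwo}
The following notion is taken from \cite{KS}. For its role in the Galois theory of division rings see \cite{Kadison}.

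\begin{defn}
The extension $E\subseteq D$ has {\it right depth two} if $D\otimes_ED$ is a direct summand of some finite power $D^t$ as a $D$-$E$-bimodule. It has {\it left depth two} if the same is true as an $E$-$D$-bimodule.
\end{defn}

Since $D$ is a simple $D$-$E$-bimodule, every sub-bimodule of $D^t$ is a direct summand and is isomorphic to a power of $D$. Moreover the left and right $D$-dimensions of $D\otimes_ED$ are $[D:E]_l$ and $[D:E]_r$ respectively. Hence right depth two means that $d=[D:E]_l$ is finite and $D\otimes_ED\simeq D^d$ as $D$-$E$-bimodules.

\subsection{}\label{Symmetry}
The definition of right depth two makes no assumption on $[D:E]_r$. Nevertheless it determines this degree.

\begin{prop}
Suppose that $E\subseteq D$ has right depth two. Then it has left depth two and $[D:E]_r=[D:E]_l$. Moreover every $E$-sub-bimodule of $D$ has the same left and right dimension over $E$.
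\end{prop}

\begin{proof}
Put $d:=[D:E]_l$ and $M:=D\otimes_ED$. By (\ref{Cfinite}) the number $c:=\dim_{Z(E)}C$ is finite. From $M\simeq D^d$ we get $\cZ(M)\simeq C^d$ as left $C$-spaces, so $\cZ(M)$ has dimension $dc$ over $Z(E)$. Now $\cZ(M)$ is also a right $C$-space, and the left and right actions of $Z(E)$ on it coincide. Therefore its right $C$-dimension is $d$ too. Let $m_1,\dots,m_d$ be a right $C$-basis of $\cZ(M)$ and define
$$\psi:D^d\longrightarrow M,\qquad (a_1,\dots,a_d)\longmapsto \sum m_ia_i .$$
As the $m_i$ centralise $E$, this is a map of $E$-$D$-bimodules. It is injective by Lemma \ref{Independence}. Both $D^d$ and $M$ have left $D$-dimension $d$ and hence left $E$-dimension $d^2$. Thus $\psi$ is bijective. This proves left depth two, and comparing right $D$-dimensions gives $[D:E]_r=d$.

Let $U$ be an $E$-sub-bimodule of $D$ with left dimension $u$ and right dimension $u'$. Then $D\otimes_EU$ is a $D$-$E$-sub-bimodule of $M$ of left $D$-dimension $u$, so that
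\begin{equation}\label{Subbimodule}
D\otimes_EU\simeq D^u \quad\mbox{ as $D$-$E$-bimodules.}
\end{equation}
The right $E$-dimensions of the two sides are $du'$ and $ud$. Hence $u=u'$.
\end{proof}

Passing to opposite rings we see that left and right depth two are equivalent for extensions of division rings. From now on we simply speak of depth two.

\section{Left and right degrees over the invariants}

Let $H$ be a bialgebra and $D$ a left $H$-module algebra that is a division ring. Then $E:=D^H$ is a division subring, because $e(h\cdot e^{-1})=h\cdot 1=\varepsilon(h)1$ for $0\neq e\in E$. Each $h\in H$ gives a map of $D$-$E$-bimodules
$$\beta_h:D\otimes_ED\longrightarrow D,\qquad a\otimes b\longmapsto a(h\cdot b).$$

\subsection{}\label{Density}
As in \cite{BCF} we make use of the density theorem. No antipode is needed for this.

\begin{lem}
The intersection of the kernels of the maps $\beta_h$, $h\in H$, is zero.
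\end{lem}

\begin{proof}
Let $\cR$ be the set of finite sums of operators $b\mapsto (h\cdot b)a$ on $D$, where $h\in H$ and $a\in D$. The identity $g\cdot((h\cdot b)a)=\sum (g_1h\cdot b)(g_2\cdot a)$ shows that $\cR$ is a ring. It contains all right multiplications, so $D$ is a simple $\cR$-module and every $\cR$-endomorphism of $D$ is the left multiplication by some element $e$. Such a multiplication commutes with the $H$-action if and only if $e\in E$. By Jacobson's density theorem $\cR$ is dense in the endomorphism ring of the left $E$-space $D$.

Write a non-zero element of $D\otimes_ED$ as $m=\sum a_i\otimes b_i$ with the $b_i$ left independent over $E$ and $a_1\neq 0$. Choose $f\in\cR$, say $f(b)=\sum_j (h^{(j)}\cdot b)d_j$, with $f(b_1)=1$ and $f(b_i)=0$ for $i>1$. Then
$$\sum_j\beta_{h^{(j)}}(m)\,d_j=\sum_i a_if(b_i)=a_1\neq 0,$$
so some $\beta_{h^{(j)}}(m)$ is non-zero.
\end{proof}

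\subsection{}\label{Main}
We can now answer Artin's question for invariant subrings.

\begin{thm}
Let $H$ be a bialgebra and let $D$ be a left $H$-module algebra that is a division ring. Assume that $D$ has finite degree over $D^H$ on at least one side. Then $D^H\subseteq D$ has depth two and
$$[D:D^H]_l=[D:D^H]_r .$$
For every division ring $F$ with $D^H\subseteq F\subseteq D$ we also have $[F:D^H]_l=[F:D^H]_r$ and $[D:F]_l=[D:F]_r$.
\end{thm}

\begin{proof}
The opposite ring $D^{op}$ is a module algebra over the bialgebra $H^{cop}$ with the same invariants. So we may assume that $[D:E]_l$ is finite. Then $D\otimes_ED$ has finite left dimension over $D$, and by Lemma \ref{Density} finitely many of the left $D$-linear maps $\beta_h$ already have zero common kernel. They embed $D\otimes_ED$ into some $D^t$ as a $D$-$E$-bimodule. By \ref{DepthTwo} the extension has right depth two. Proposition \ref{Symmetry} gives the equality of the two degrees of $D$ over $E$ and of those of $F$ over $E$. The last equality follows since degrees are multiplicative on each side.
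\end{proof}

\subsection{}\label{FiniteDimensional}
If $H$ is finite dimensional, then the maps $\beta_h$ with $h$ running through a basis embed $D\otimes_ED$ into $D^{\dim H}$. This recovers the bound $[D:E]_l\leq\dim H$ of \cite{BCF}, and the hypothesis of the Theorem holds automatically.

\begin{cor}
A division ring that is a module algebra over a finite dimensional Hopf algebra has the same left and right degree over its invariants.
\end{cor}

\subsection{}\label{Converse}
Theorem \ref{Main} has a converse, which describes the extensions that arise in this way.

\begin{cor}
Let $E\subseteq D$ be an extension of division algebras over $k$ of finite degree on at least one side. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $D$ is a left module algebra over some bialgebra $H$ such that $E=D^H$;
\item[(b)] $E\subseteq D$ has depth two.
\end{enumerate}
\end{cor}

\begin{proof}
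(a) $\Rightarrow$ (b) is part of Theorem \ref{Main}.\\
(b) $\Rightarrow$ (a) The centralising elements span $D\otimes_ED$ as a left $D$-space, so there is a left basis $m_1=1\otimes 1,m_2,\dots,m_d$ consisting of such elements. Define $k$-linear maps $\rho_{ij}:D\rightarrow D$ by $m_ia=\sum_j\rho_{ij}(a)m_j$. Then
$$\rho_{ij}(ab)=\sum_t\rho_{it}(a)\rho_{tj}(b)\quad\mbox{ and }\quad\rho_{ij}(1)=\delta_{ij}.$$
Let $H$ be the free algebra on symbols $u_{ij}$, with $\Delta(u_{ij})=\sum_t u_{it}\otimes u_{tj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Letting $u_{ij}$ act as $\rho_{ij}$ makes $D$ an $H$-module algebra. An element $a$ is invariant if and only if $m_ia=am_i$ for all $i$. This holds for $a\in E$. Conversely, for $i=1$ it says $1\otimes a=a\otimes 1$, which forces $a\in E$.
\end{proof}

\subsection{}\label{Irreducible}
The bound of Bergen, Cohen and Fischman holds for every module algebra of finite left Goldie rank that is a simple module over its smash product (see \cite[Theorem 2.2]{BCF}). The invariants then form a division ring by Schur's Lemma. The equality of degrees persists in this generality.

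\begin{thm}
Let $H$ be a finite dimensional Hopf algebra and let $A$ be a left $H$-module algebra of finite left Goldie rank that is simple as a left $A\# H$-module. Then $A$ has the same left and right dimension over $A^H$.
\end{thm}

\begin{proof}
Put $E:=A^H$ and $n:=\dim H$, and let $l$ and $r$ be the left and the right dimension of $A$ over $E$. We first recall why $r\leq n$. For every integer $m\leq r$ the density theorem shows that $A^m$ is a quotient of $A\# H$. Hence $A^m$ is a direct summand of $A^n$ as a left $A$-module, and comparing Goldie ranks gives $m\leq n$.

Consider the map of $A$-$E$-bimodules
$$\beta:A\otimes_EA\longrightarrow \Hom_k(H,A)\simeq A^n,\qquad \beta(a\otimes b)(h)=a(h\cdot b).$$
Let $A\#H$ act on the first factor of $A\otimes_EA$. The identity
$$(g\cdot a)(h\cdot b)=\sum g_1\cdot\big(a\,(S(g_2)h\cdot b)\big)$$
shows that the kernel of $\beta$ is a submodule. Choosing a left $E$-basis of the second factor we see that $A\otimes_EA$ is a direct sum of copies of the simple module $A$ and that its $H$-invariant elements are those of the form $1\otimes b$. A non-zero submodule contains a copy of $A$ and hence some $1\otimes b$ with $b\neq 0$. As $\beta(1\otimes b)(1)=b$, the map $\beta$ is injective. Comparing Goldie ranks again we get $l\leq n$.

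Now regard $A$ as an $E$-bimodule. It has finite length, and each of its composition factors has left and right dimension between $1$ and $n$. Using $\beta$ repeatedly we embed the $t$-th tensor power of $A$ over $E$ into $A^{n^{t-1}}$. So the composition factors of this tensor power are among those of $A$. Its left and right dimensions are $l^t$ and $r^t$, and therefore
$$1/n\leq (l/r)^t\leq n\quad\mbox{ for all } t\geq 1.$$
This forces $l=r$.
\end{proof}

\section{A Lagrange theorem}

In this section $H$ is a finite dimensional Hopf algebra and $D$ a left $H$-module algebra that is a division ring. We keep the notation $E=D^H$ and $C=\cZ(D)$, and denote by $F$ the centraliser of $C$ in $D$. Then $E\subseteq F\subseteq D$. In view of Theorem \ref{Main} we omit the subscripts from all degrees.

\subsection{}\label{Freeness}
We will apply the following theorem of Skryabin (see \cite[Theorems 3.5 and 4.2]{Skryabin07}), which we translate from comodules to modules.

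\begin{thm}[Skryabin]
Let $K$ be a finite dimensional Hopf algebra over a field and let $N$ be a finite dimensional left $K$-module algebra without non-zero proper $K$-stable ideals. Let $Y$ be a finite dimensional right $N$-module and left $K$-module such that $h\cdot(ym)=\sum(h_1\cdot y)(h_2\cdot m)$ for all $h\in K$, $y\in Y$, $m\in N$. If $Y/YP$ is a free $N/P$-module for one maximal ideal $P$ of $N$, then $Y$ is a free $N$-module.
\end{thm}

In particular $Y$ is free whenever some factor ring of $N$ is a division ring.

\subsection{}\label{Construction}
Put $s:=[F:E]$ and let $L:=C\cap F$, which is the centre of $C$. By (\ref{Cfinite}) both $C$ and $L$ have finite dimension over the subfield $Z(E)$ of $L$. Consider
$$N:=\cZ(D\otimes_EF).$$
For $y=\sum a_i\otimes b_i\in D\otimes_EF$ and $m\in N$ define
$$y\ast m:=\sum a_i\,m\,b_i\in D\otimes_EF .$$
This is well defined because $m$ centralises $E$. The map $y\mapsto y\ast m$ is a map of $D$-$F$-bimodules, so it sends $N$ into $N$. On $N$ the product reads
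$$\Big(\sum_i a_i\otimes b_i\Big)\ast\Big(\sum_j a'_j\otimes b'_j\Big)=\sum_{i,j}a_ia'_j\otimes b'_jb_i ,$$
and makes $N$ an associative ring with unit $1\otimes 1$. Up to the order of the factors, this is the product used in \cite{KS} for $\cZ(D\otimes_ED)$. Let $H$ act on the first factor of $D\otimes_EF$. This action preserves $N$.

\begin{lem}
$N$ is an $L$-algebra of dimension $s\dim_LC$ and a left module algebra over $L\otimes_kH$. It has no non-zero proper $H$-stable ideals.
\end{lem}

\begin{proof}
Let $z\in L$. Since $z$ lies in $F$ and commutes with $F$, we have $1\otimes z\in N$ and $(1\otimes z)\ast m=mz=m\ast(1\otimes z)$ for all $m\in N$. So $N$ is an $L$-algebra, with $L$ acting on the second tensor factor. This action commutes with that of $H$, and the formula for the product shows that $N$ is a module algebra over $L\otimes_kH$.

By Theorem \ref{Main} and (\ref{Subbimodule}) we have $D\otimes_EF\simeq D^s$ as $D$-$E$-bimodules. Hence $N$ spans $D\otimes_EF$ as a left $D$-space and has left dimension $s$ over $C$. The left and right actions of $Z(E)$ on $N$ agree, so $\dim_{Z(E)}N=s\dim_{Z(E)}C$ for either of them. Dividing by $\dim_{Z(E)}L$ gives $\dim_LN=s\dim_LC$.

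Let $I$ be a non-zero $H$-stable ideal of $N$. Its left $D$-span $DI$ is a non-zero $D\#H$-submodule of $D\otimes_EF$. As in the proof of Theorem \ref{Irreducible} it contains an element $1\otimes b$ with $0\neq b\in F$. Since $I$ is a right ideal, $DI\ast N\subseteq DI$. Thus $DI$ contains $(1\otimes b)\ast N=Nb$, and with it $DNb=(D\otimes_EF)b=D\otimes_EF$. So $I$ contains $s$ elements that are left independent over $D$, and in particular over $C$. Finally $I$ is a left $C$-subspace of $N$, because $cm=(c\otimes 1)\ast m$ and $c\otimes 1\in N$ for $c\in C$. Hence $I=N$.
\end{proof}

\subsection{}\label{Lagrange}
The algebra $N$ takes the place of the coideal subalgebra used for fields in \cite{Skryabin04} and \cite{EW}.

\begin{thm}
Let $H$ be a finite dimensional Hopf algebra, let $D$ be a left $H$-module algebra that is a division ring, and let $C$ be the centraliser of $D^H$ in $D$. Then $C$ is finite dimensional over $Z(D)$ and
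$$[D:D^H]=s\cdot\dim_{Z(D)}C$$
for some divisor $s$ of $\dim H$.
\end{thm}

\begin{proof}
The centraliser theorem says that a division subring of $D$ containing $Z(D)$ is finite dimensional over $Z(D)$ if and only if $D$ has finite degree over its centraliser, and that the two numbers are then equal (see \cite[15.4]{Lam}). As $E\subseteq F$, we get $\dim_{Z(D)}C=[D:F]<\infty$. It remains to show that $s=[F:E]$ divides $\dim H$.

Let $Y:=\Hom_k(H,C)$ with the convolution product. It is an $L$-algebra of dimension $\dim H\cdot\dim_LC$, and a module algebra over $L\otimes_kH$ via $(g\cdot\varphi)(h):=\varphi(hg)$. For $m=\sum a_i\otimes b_i\in N$ put
$$\gamma(m)(h):=\sum_i(h\cdot a_i)\,b_i .$$
The map $a\otimes b\mapsto(h\cdot a)b$ is a map of $E$-bimodules, so $\gamma(m)(h)$ lies in $C$. Thus we obtain a map $\gamma:N\rightarrow Y$. It is $L$-linear and $H$-linear and preserves the unit. Let $m'=\sum a'_j\otimes b'_j$ be a second element of $N$. The $b_i$ lie in $F$ and hence commute with the values of $\gamma(m')$. Therefore
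\begin{eqnarray*}
\gamma(m\ast m')(h)&=&\sum (h_1\cdot a_i)(h_2\cdot a'_j)\,b'_jb_i\\
&=&\sum (h_1\cdot a_i)\,\gamma(m')(h_2)\,b_i\\
&=&\sum \gamma(m)(h_1)\,\gamma(m')(h_2).
\end{eqnarray*}
So $\gamma$ is a homomorphism of module algebras. Through $\gamma$ the space $Y$ becomes a right $N$-module satisfying the compatibility condition of \ref{Freeness} for the Hopf algebra $L\otimes_kH$ over $L$.

The map $m\mapsto\gamma(m)(1)$ is a ring homomorphism from $N$ to $C$. It sends $c\otimes1$ to $c$, so the division ring $C$ is a factor ring of $N$. By Lemma \ref{Construction} and Theorem \ref{Freeness}, $Y$ is a free $N$-module. Comparing dimensions over $L$ we find that $s\dim_LC$ divides $\dim H\cdot\dim_LC$.
\end{proof}

\subsection{}\label{Divides}
For many division rings the second factor is trivial whatever the action is.

\begin{cor}
Let $D$ be a division algebra in which every element that is algebraic over the centre is central. Then $[D:D^H]$ divides $\dim H$ for every action of a finite dimensional Hopf algebra $H$ on $D$.
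\end{cor}

\begin{proof}
By Theorem \ref{Lagrange} the elements of $C$ are algebraic over $Z(D)$. Hence $C=Z(D)$.
\end{proof}

Besides fields, this covers every division algebra with algebraically closed centre, for instance the quotient division rings of the complex Weyl algebras.

\section{An action of the small quantum group}

Over the real numbers it is easy to see that $[D:D^H]$ need not divide $\dim H$. Conjugation by a primitive cube root of unity is an automorphism of order $3$ of the quaternions, and these have degree $2$ over its fixed ring. That example relies on the base field not being algebraically closed. We finish by showing that divisibility also fails over $k=\mathbb{C}$.

\subsection{}\label{SmallQuantumGroup}
Let $\ell\geq3$ be odd and let $q$ be a primitive $\ell$-th root of unity. Let $H$ be the algebra with generators $g,x,y$ and relations
$$g^\ell=1,\quad x^\ell=y^\ell=0,\quad gx=qxg,\quad gy=q^{-1}yg,\quad xy-q^{-1}yx=1-g^2 .$$
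It is a Hopf algebra of dimension $\ell^3$ with
$$\Delta(g)=g\otimes g,\qquad \Delta(x)=x\otimes1+g\otimes x,\qquad \Delta(y)=y\otimes1+g\otimes y,$$
namely a small quantum group of type $\mathfrak{sl}_2$ (see \cite{AS}). The following Lemma is an explicit instance of the Miyashita--Ulbrich construction of actions. We verify it directly.

\begin{lem}
Let $A$ be an algebra and let $U,X,Y\in A$ with $U$ invertible. Assume that $U^\ell$, $X^\ell$ and $Y^\ell$ are central and that
$$UX=qXU,\qquad UY=q^{-1}YU,\qquad XY-q^{-1}YX=1+zU^2$$
for some central element $z$. Then $A$ is a left $H$-module algebra via
$$g\cdot a=UaU^{-1},\qquad x\cdot a=Xa-(g\cdot a)X,\qquad y\cdot a=Ya-(g\cdot a)Y,$$
and $A^H$ is the centraliser of $\{U,X,Y\}$.
\end{lem}

\begin{proof}
Write $L_a$ and $R_a$ for the left and right multiplication by $a$, and denote the three operators by $g$, $x=L_X-R_Xg$ and $y=L_Y-R_Yg$. Clearly $g^\ell=1$. From $g\cdot X=qX$ we get $gL_X=qL_Xg$ and $gR_X=qR_Xg$, and hence $gx=qxg$. The two summands of $x$ commute up to the factor $q$. As $\ell$ is odd, the quantum binomial formula gives
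$$x^\ell=L_X^\ell-(R_Xg)^\ell=L_{X^\ell}-q^{\ell(\ell-1)/2}R_{X^\ell}\,g^\ell=0 .$$
In the same way $gy=q^{-1}yg$ and $y^\ell=0$. Furthermore
\begin{eqnarray*}
xy&=&L_{XY}-L_XR_Yg-q^{-1}L_YR_Xg+q^{-1}R_{YX}\,g^2,\\
yx&=&L_{YX}-L_YR_Xg-qL_XR_Yg+qR_{XY}\,g^2 .
\end{eqnarray*}
With $T:=1+zU^2$ this yields $xy-q^{-1}yx=L_T-R_Tg^2$, which equals $1-g^2$ because $R_{U^2}g^2=L_{U^2}$. So $A$ is an $H$-module.

The operator $g$ is an automorphism, and $x\cdot(ab)=(x\cdot a)b+(g\cdot a)(x\cdot b)$ and $x\cdot1=0$. The same holds for $y$. Hence $A$ is a module algebra. An element $a$ is invariant if and only if $g\cdot a=a$ and $x\cdot a=y\cdot a=0$, that is, if and only if it commutes with $U$, $X$ and $Y$.
\end{proof}

\subsection{}\label{Example}
We now choose the three elements so that the algebra they generate over the centre contains a non-central element of degree two.

\begin{thm}
For every odd $\ell\geq3$ the complex Hopf algebra $H$ of dimension $\ell^3$ acts on a division algebra $D$ such that $[D:D^H]=2\ell^2$. In particular $[D:D^H]$ does not divide any power of $\dim H$.
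\end{thm}

\begin{proof}
Consider the skew polynomial ring over $\mathbb{C}$ in variables $U,X,I,J$, where $UX=qXU$, $IJ=-JI$, and $U,X$ commute with $I,J$. It is a domain in which $U^\ell,X^\ell,I^2,J^2$ are central. Let $D$ be the algebra obtained by inverting all non-zero polynomials in these four elements, and put $Z:=\mathbb{C}(U^\ell,X^\ell,I^2,J^2)$. Then $D$ is a domain with $Z$-basis
$$U^aX^bI^cJ^d\qquad(0\leq a,b<\ell,\ \ 0\leq c,d<2),$$
and hence a division algebra of dimension $4\ell^2$ over $Z$.

Put $\lambda:=q(1+I)$ and $\mu:=1-I$. These elements commute with each other and with $U$ and $X$. The elements
$$\lambda\mu=q(1-I^2)\quad\mbox{ and }\quad\lambda^\ell+\mu^\ell=(1+I)^\ell+(1-I)^\ell$$
lie in $Z$, whereas $\lambda+\mu=(q+1)+(q-1)I$ does not. Define
$$\varphi(t):=(1-q^{-1})^{-1}(1-\lambda t)(1-\mu t)\quad\mbox{ and }\quad Y:=X^{-1}\varphi(U).$$
Then $UY=q^{-1}YU$. Since $X^{-1}UX=qU$, we have
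$$XY-q^{-1}YX=\varphi(U)-q^{-1}\varphi(qU)=1-q\lambda\mu\,U^2$$
and
$$Y^\ell=X^{-\ell}\prod_{i=0}^{\ell-1}\varphi(q^{-i}U)=(1-q^{-1})^{-\ell}X^{-\ell}\Big(1-(\lambda^\ell+\mu^\ell)U^\ell+(\lambda\mu)^\ell U^{2\ell}\Big)\in Z .$$
By Lemma \ref{SmallQuantumGroup}, $D$ is an $H$-module algebra and $D^H$ is the centraliser of $\{U,X,Y\}$.

An element commuting with $U$ and $X$ commutes with $Y$ if and only if it commutes with $\lambda+\mu$, that is, with $I$. Conjugation by each of $U$, $X$ and $I$ is diagonal in the above basis, and the only basis elements fixed by all three are $1$ and $I$. Hence $D^H=Z\oplus ZI$ and $[D:D^H]=2\ell^2$.
\end{proof}

In this example $Z$ is the centre of $D$, and the centraliser of $D^H$ has dimension $2\ell^2$ over $Z$. So the whole degree is accounted for by the second factor in Theorem \ref{Lagrange}.

\end{document}
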